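\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\Pd{\check{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}
\def\IC{{\rm IC}}
\def\IH{{\rm IH}}
\def\van{{\rm van}}
\def\cl{{\rm cl}}
\def\II{{\rm II}}

\title{Projective duality for secant defective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $X\subset\P^N$ be any smooth secant defective variety whose secant variety $SX$ is not $\P^N$. We prove that the Radon transform exchanges the intersection complexes of $SX$ and of its projective dual, up to a local system of order at most two. As a consequence, orthogonal linear sections of the two varieties have isomorphic vanishing Hodge structures. This extends the Beauville--Donagi and Pfaffian--Grassmannian correspondences, at the level of rational Hodge structures, to all secant defective manifolds and to all their odd secant varieties.

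\section{Introduction}

The secant variety $SX$ of a complex projective variety $X\subset\P^N$ of dimension $n$ has dimension $2n+1-\delta$ for some $\delta\geq0$, called the {\it secant defect}. If $X$ is smooth and non-degenerate, it can be projected isomorphically into $\P^{2n+1-\delta}$ and no further. Smooth varieties with $\delta>0$ and $SX\neq\P^N$ are rare, and understanding them is a problem that goes back to Severi and Scorza. They have been classified in low dimension and in some extremal situations, for instance when $N$ is maximal or next to maximal (\cite[Ch.~VI]{Zak}, \cite{MSS}). The best known result is Zak's \cite[Ch.~II and IV]{Zak}:

\begin{theorem}\label{thm:zak}
Let $X\subset\P^N$ be smooth, irreducible and non-degenerate, with $SX\neq\P^N$. Then $\delta\leq n/2$. If $\delta=n/2$ and $SX$ is a hypersurface, then $X$ is $v_2(\P^2)\subset\P^5$, $\P^2\times\P^2\subset\P^8$, $G(1,5)\subset\P^{14}$ or $E^{16}\subset\P^{26}$.
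\end{theorem}

These varieties are also known for a second reason: the linear sections of $SX$ are closely related to those of its dual variety $(SX)^*$. The model is the following result of Beauville and Donagi \cite{BD}, where $SX$ is the Pfaffian cubic and $(SX)^*$ is again a grassmannian.

\begin{theorem}\label{thm:BD}
Let $X=G(1,5)\subset\P^{14}$ and let $L$ be a general $\P^5$. Up to a Tate twist, the primitive cohomology of the K3 surface $(SX)^*\cap L^\perp$ is a Hodge substructure of corank one of the primitive cohomology of the cubic fourfold $SX\cap L$.
\end{theorem}

No such relation holds between an arbitrary variety and its dual. In Kuznetsov's homological projective duality \cite{Ku1}, the correct partner of a variety usually lives over the whole dual space $\Pd^N$. The examples where it lives over the classical dual, such as Pfaffian and determinantal varieties (\cite{Ku2}, \cite{BBF}, and \cite{Ra} for $\cal D$-modules), have been treated by means of their equations and symmetry groups.

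Our main result shows that secant defectivity alone forces a relation like that of Theorem \ref{thm:BD}, in every dimension and codimension. Since the varieties involved are singular, it is stated in terms of rational intersection cohomology. Its vanishing part $\IH_\van$ and its primitive parts $P^j$ are defined in Section \ref{sec:prelim}. By a {\it sign system} on $Y$ we mean a rank one local system with monodromy in $\{\pm1\}$ on a smooth dense open subset of $Y$.

\begin{theorem}\label{thm:main}
Let $X\subset\P^N$ be a smooth irreducible non-degenerate variety with $\delta>0$. Let $k$ be an odd positive integer such that $Y=S^kX$ is not $\P^N$, and let $Z=Y^*\subset\Pd^N$. Then $\dim Y+\dim Z-N+1$ is an even number $2b$, and there is a sign system $\chi$ on $Y$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] For a general linear subspace $L\subset\P^N$ of any dimension, set $s=\dim Y+\dim L-N$. There is an isomorphism of rational Hodge structures
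\[
\IH_\van(Y\cap L,\chi)\cong\IH_\van(Z\cap L^\perp)(b-1-s).
\]
\item[{\rm (b)}] For every $j$ there is an isomorphism of rational Hodge structures
\[
P^j(Y,\chi)\cong P^{2b-j}(Z)(b-j).
\]
\end{itemize}
If $k=1$ and $\{x\in X\mid u\in T_xX\}$ is irreducible for general $u\in SX$, then $\chi$ is trivial.
\end{theorem}

The sign system cannot be omitted, as the Veronese surface shows (Example \ref{ex:all}). Among the consequences are a formula for the degree of $SX$, which the double point formula does not provide when $\delta>0$, and restrictions on the topology of $SX$ and $(SX)^*$ (Corollary \ref{cor:final}).

Smoothness is used in Theorem \ref{thm:main} only to ensure that $SX$ equals the tangent variety $TX$. What we actually prove is the following statement, in which $\natural$ denotes the Radon transform of simple perverse sheaves.

\begin{theorem}\label{thm:radon}
Let $X\subset\P^N$ be an irreducible non-degenerate variety, possibly singular, such that $TX=SX\neq\P^N$. Then there is a sign system $\chi$ on $SX$ such that
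\[
\IC(SX,\chi)^\natural\cong\IC((SX)^*).
\]
It is trivial if the general fiber of the tangent map of $X$ is irreducible.
\end{theorem}

The proof compares the tangent map of $X$ with its conormal map. It is a standard fact that their direct images are Radon transforms of each other, up to constant sheaves. The difficulty is to show that $\IC((SX)^*)$ occurs in the second one, since we have no control on the singularities of $X^*$. We obtain this from the self-intersection of a contact locus, whose dimension is computed by a tangential projection.

The Radon transform of perverse sheaves is due to Brylinski \cite{Br}, and the use of intersection forms to detect direct summands to de Cataldo and Migliorini \cite{dCM}. Fourier transforms of sheaves on secant varieties of curves appear in \cite{Do}, and the Hodge theory of secant varieties of sufficiently positive embeddings is studied in \cite{CDOR}. Our results are structural. We do not classify defective manifolds, and we do not answer the question of Lazarsfeld and Van de Ven \cite{LV} whether $SX\neq\P^N$ implies $\delta\leq8$.

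The paper is organized as follows. Section \ref{sec:prelim} collects the background. In Section \ref{sec:pairs} we introduce dual pairs and study their linear sections, and we prove a weaker statement valid for every defective secant variety. Theorem \ref{thm:radon} is proved in Section \ref{sec:radon}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and give consequences and examples.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$. We write $\P^N=\P(V)$ for the space of lines in $V$, and $H_z$ for the hyperplane given by $z\in\Pd^N=\P(V^*)$.

\subsection{Secant varieties and defects}

Let $X\subset\P^N$ be irreducible of dimension $n$. The variety $S^kX$ is the closure of the union of the spans of $k+1$ points of $X$, so that $SX=S^1X$. We set $\delta_k=(k+1)n+k-\dim S^kX$ and $\delta=\delta_1$. The tangent variety $TX\subset SX$ is the closure of the union of the projective tangent spaces $T_xX$ at smooth points. We use three classical facts (see \cite{Zak}).
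\begin{itemize}
\item {\it Terracini's Lemma.} For general $x_0,\dots,x_k\in X$ and general $u$ in their span, $T_uS^kX=\langle T_{x_0}X,\dots,T_{x_k}X\rangle$.
\item {\it Fulton--Hansen's Theorem} \cite{FH}. If $X$ is smooth and $\delta>0$, then $TX=SX$.
\item {\it Reflexivity.} A variety $Y$ and its dual $Z=Y^*$ have the same conormal variety in $\P^N\times\Pd^N$. Its fiber over a smooth point $z\in Z$ is the linear space $(T_zZ)^\perp$.
\end{itemize}

For general $x\in X$, the {\it tangential projection} $p_x$ is the linear projection from $T_xX$. Let $X_1\subset\P^{N-n-1}$ be the closure of the image of $X$. For general $y\in X$ the preimage under $p_x$ of $T_{p_x(y)}X_1$ is $\langle T_xX,T_yX\rangle$. Hence $\dim X_1=n-\delta$.

\subsection{Intersection cohomology and the Radon transform}

All sheaves have rational coefficients. Let $Y\subset\P^N$ be irreducible of dimension $m$, and let $\chi$ be a sign system on $Y$. We denote by $\IC(Y,\chi)$ the corresponding simple perverse sheaf, and we put $\IH^j(Y,\chi)=H^{j-m}(\P^N,\IC(Y,\chi))$. This is a pure Hodge structure of weight $j$. We omit $\chi$ when it is trivial. We use freely the decomposition theorem and the weak, hard and relative hard Lefschetz theorems, together with their versions for Hodge modules (\cite{BBD}, \cite{Sa}).

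If $L$ is a general linear subspace of codimension $r$, then $\IC(Y,\chi)|_L=\IC(Y\cap L,\chi)[r]$. With $s=m-r$, and $h$ the hyperplane class, we define
\begin{align*}
\IH_\van(Y\cap L,\chi)&={\rm coker}\big(\IH^s(Y,\chi)\to\IH^s(Y\cap L,\chi)\big),\\
P^j(Y,\chi)&=\IH^j(Y,\chi)/h\,\IH^{j-2}(Y,\chi)\qquad(0\leq j\leq m).
\end{align*}
These spaces are taken to be zero when $s<0$ and when $j\notin[0,m]$, respectively.

Let $q$ and $\check q$ be the projections of $\{(u,z)\mid u\in H_z\}$ to $\P^N$ and $\Pd^N$. The {\it Radon transform} of a complex $A$ on $\P^N$ is ${\cal R}A=R\check q_*q^*A[N-1]$. We call a complex {\it constant} if it is a sum of shifts of the constant sheaf on the whole space.

\begin{theorem}[Brylinski]\label{thm:bry}
Let $A$ be a non-constant simple perverse sheaf of geometric origin on $\P^N$.
\begin{itemize}
\item[{\rm (a)}] ${\cal R}A$ is the sum of a constant complex and a non-constant simple perverse sheaf $A^\natural$.
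\item[{\rm (b)}] For irreducible $Y\subsetneq\P^N$, the conormal variety of $Y$ has the same multiplicity in the characteristic cycle of $A$ as the conormal variety of $Y^*$ has in that of $A^\natural$.
\end{itemize}
\end{theorem}

See \cite{Br}. Part (a) is \cite[1.6.1]{Be2} combined with the decomposition theorem; for (b) see also \cite{Er}. We compute Radon transforms with the following form of the Cayley trick.

\begin{lemma}\label{lem:cayley}
Let $E$ be a vector bundle of rank $e$ on a smooth variety $B$, and let $\sigma$ be a map from $E$ to a line bundle. Let $B_0\subset B$ and $\cH\subset\P(E)$ be the zero loci of $\sigma$, and let $\rho:\cH\to B$ be the projection. If $B_0$ and $\cH$ are smooth, then
\[
R\rho_*\Q_\cH\cong\bigoplus_{i=0}^{e-2}\Q_B(-i)[-2i]\ \oplus\ \Q_{B_0}(1-e)[2-2e].
\]
\end{lemma}

\begin{proof}
The fibers of $\rho$ are $\P^{e-1}$ over $B_0$ and $\P^{e-2}$ elsewhere. So the powers of the relative hyperplane class define a map from the first sum to $R\rho_*\Q_\cH$ whose cone is the last term. The three complexes are pure of weight zero, hence the triangle splits.
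\end{proof}

\section{Dual pairs and their linear sections}\label{sec:pairs}

\begin{definition}
Let $Y\subsetneq\P^N$ be irreducible of positive dimension, let $Z=Y^*$, and let $\chi$ be a sign system on $Y$. We say that $(Y,\chi)$ and $Z$ form a {\it dual pair} if $\IC(Y,\chi)^\natural\cong\IC(Z)$.
\end{definition}

The next proposition is formal. Part (a) is the cohomological counterpart of the main theorem of \cite{Ku1}, and the invariance of primitive cohomology under the Radon transform was observed by Beilinson \cite{Be1}. We include a proof in order to fix the degrees.

\begin{proposition}\label{prop:pairs}
Let $(Y,\chi)$ and $Z$ form a dual pair, and suppose that $\dim Y+\dim Z-N+1=2b$ with $b$ an integer. Then statements {\rm (a)} and {\rm (b)} of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
Put $m=\dim Y$, $c=N-m$, $A=\IC(Y,\chi)$ and $A'=\IC(Z)$. Thus $\dim Z=2b+c-1$. We omit Tate twists, which are determined at the end by the weights. Decomposing ${\cal R}A$ by strict supports, we get an isomorphism of complexes of Hodge modules
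\begin{equation}\label{eq:RA}
{\cal R}A\cong A'\oplus\big(C\otimes\Q_{\Pd^N}[N]\big),
\end{equation}
where $C$ is a graded Hodge structure.

(a) Let $G$ be the grassmannian of subspaces $L$ of dimension $\ell-1$, where $1\leq\ell\leq N$. Apply Lemma \ref{lem:cayley} over $\P^N\times G$ to the variety of triples $(u,L,z)$ with $z\in L^\perp$ and $u\in H_z$. Here $e=N+1-\ell$ and $B_0=\{(u,L)\mid u\in L\}$. Tensor with $A$ and push forward to $G$. We obtain an isomorphism whose stalk at $L$ reads
\[
H^*(L^\perp,{\cal R}A)\cong H^*(L,A)[2\ell-N-1]\ \oplus\ (\text{a term constant in }L).
\]
For general $L$ we have
\[
A|_L[2\ell-N-1]=\IC(Y\cap L,\chi)[\ell],\qquad A'|_{L^\perp}=\IC(Z\cap L^\perp)[\ell].
\]
Set $s=\ell-1-c$ and $s'=\dim Z-\ell=2b-2-s$, and take cohomology in degree $-\ell$. By (\ref{eq:RA}), over a dense open subset of $G$ the polarizable variations of Hodge structure with fibers $\IH^s(Y\cap L,\chi)$ and $\IH^{s'}(Z\cap L^\perp)$ become isomorphic after adding constant ones. Hence their quotients by the monodromy invariants are isomorphic.

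These quotients are the vanishing parts. Indeed, by the decomposition theorem the invariants in $\IH^s(Y\cap L,\chi)$ are the classes restricted from the universal linear section of $Y$. This is a Grassmann bundle over $Y$, and the Chern classes of its tautological bundle restrict on $Y\cap L$ to multiples of powers of $h$. So, by Leray--Hirsch, the invariants are the image of $\IH^s(Y,\chi)$. The same holds for $Z$.

(b) Let $H$ be a general hyperplane. The stalk of (\ref{eq:RA}) at the corresponding point gives $C=H^*(\IC(Y\cap H,\chi))$. By (a), $\IH_\van(Y\cap H,\chi)=0$. So weak Lefschetz gives $P^j(Y\cap H,\chi)=P^j(Y,\chi)$ for $j<m$.

We now compute in the Grothendieck group of polarizable Hodge structures modulo Tate twists, recording the degree by a variable $t$. Put $[r]=(t^r-t^{-r})/(t-t^{-1})$ and $P^j=P^j(Y,\chi)$. By hard Lefschetz,
\[
H^*(A)=\sum_jP^j\,[m+1-j],\qquad C=\sum_jP^j\,[m-j].
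\]
Since $q$ is a $\P^{N-1}$-bundle, the cohomology of (\ref{eq:RA}) gives
\[
H^*(A)\cdot[N]=H^*(A')+C\cdot[N+1].
\]
From the identity $[r][N]-[r-1][N+1]=[N+1-r]$ we obtain $H^*(A')=\sum_jP^j\,[c+j]$. On the other hand $H^*(A')=\sum_iP^i(Z)\,[2b+c-i]$. The polynomials $[r]$, $r\geq1$, are linearly independent and the category is semisimple, so (b) follows.
\end{proof}

\subsection{Hyperplane sections of defective secant varieties}

In a dual pair, general hyperplane sections have no vanishing cohomology. This weaker property holds, with trivial coefficients, for all defective secant varieties. The result is not needed later. Its proof treats joins as convolutions, in the spirit of \cite{KW} for abelian varieties and of \cite{KP} for derived categories.

\begin{proposition}\label{prop:all}
Let $X\subset\P^N$ be any irreducible variety, and let $k\geq1$ be such that $\delta_k>0$. Then $\IH_\van(S^kX\cap H)=0$ for a general hyperplane $H$.
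\end{proposition}

\begin{proof}
Put $Y=S^kX$ and $m=\dim Y$, and denote affine cones by hats. We use the Fourier transform $\cal F$ from monodromic complexes on $V$ to monodromic complexes on $V^*$ \cite{Br}. It is exact for the perverse $t$-structure, and
\[
{\cal F}(K)_z=R\Gamma_c(\{{\rm Re}\,z\geq0\},K)[N+1].
\]
Let $A=\IC(\hat X)$, and let $K=a_!(A^{\boxtimes(k+1)})$, where $a:V^{k+1}\to V$ is the sum. Then ${\cal F}(K)={\cal F}(A)^{\otimes(k+1)}[-k(N+1)]$. This complex is perverse on the dense open set where ${\cal F}(A)$ is a shifted local system. Since $\delta_k>0$, it follows that ${\cal F}({}^p\cH^{\delta_k}K)$ vanishes generically.

The general fiber of $a:\hat X^{k+1}\to\hat Y$ has dimension $\delta_k$. So, over a dense open subset of $\hat Y$, the sheaf ${}^p\cH^{\delta_k}K$ is the shifted local system spanned by the components of the fibers. Therefore $\IC(\hat Y)$ is one of its composition factors, and ${\cal F}(\IC(\hat Y))_z=0$ for general $z$.

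By Verdier duality and homogeneity, this means that restriction from $\hat Y$ to $\hat Y\cap\{z=-1\}\cong Y\setminus H_z$ is an isomorphism on intersection cohomology. Since $\IH^m(\hat Y)=P^m(Y)$, the map $\IH^m(Y)\to\IH^m(Y\setminus H_z)$ is onto. Hence the Gysin map $\IH^{m-1}(Y\cap H_z)\to\IH^{m+1}(Y)$ is injective. Its transpose is the restriction map in degree $m-1$, which is therefore onto.
\end{proof}

\section{Proof of Theorem \ref{thm:radon}}\label{sec:radon}

We begin with a way of computing the self-intersection of a possibly singular subvariety.

\begin{lemma}\label{lem:self}
Let $M$ be a complex manifold, $\Gamma\subset M$ a compact analytic subset of pure codimension $p$, and $g$ a holomorphic function on $M$ vanishing on $\Gamma$. Assume that the set $D$ of critical points of $g$ lying on $\Gamma$ has pure codimension $2p$ in $M$. Assume also that each component of $D$ contains a smooth point of $\Gamma$ at which $dg$, as a section of the conormal bundle of $\Gamma$, vanishes transversally. Then
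\[
\cl(\Gamma)^2=(-1)^p\,\cl(D)\quad\text{in }H^{4p}_c(M).
\]
\end{lemma}

\begin{proof}
Choose a hermitian metric. Let $\xi$ be the gradient of ${\rm Re}\,g$, multiplied by a non-negative function with compact support which equals $1$ near $\Gamma$. Let $\phi_t$ be its flow. For $t>0$ the map $\phi_t$ fixes $D$, and ${\rm Re}\,g>0$ on $\phi_t(\Gamma\setminus D)$. Hence $\Gamma\cap\phi_t(\Gamma)=D$.

It follows that $\cl(\Gamma)^2=\cl(\Gamma)\cup\cl(\phi_t(\Gamma))$ comes from $H^{4p}_D(M)$. This space has the classes of the components of $D$ as a basis, and the coefficient of a component can be computed near any of its points that is smooth on $D$. Take a point as in the statement. Near it, the normal field $\xi|_\Gamma$ is the image of $dg$ under a conjugate-linear isomorphism from the conormal bundle to the normal bundle, both of rank $p$. So for small $t$ the manifolds $\Gamma$ and $\phi_t(\Gamma)$ meet there transversally along $D$, with sign $(-1)^p$.
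\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radon}]
We proceed in five steps.

\medskip
\noindent{\it Set up.} Put $Y=TX=SX$, $Z=Y^*$, $m=\dim Y=2n+1-\delta$ and $c=N-m\geq1$. Choose a projective resolution $B\to X$ on which the Gauss map is a morphism. The affine tangent spaces of $X$ then extend to a subbundle $E\subset V\otimes{\cal O}_B$ of rank $n+1$. The {\it tangent map} and the {\it conormal map} are the projections
\[
\tau:\cT=\P(E)\to\P^N,\qquad\pi:\cN=\P(E^\perp)\to\Pd^N.
\]
The varieties $\cT$ and $\cN$ are smooth and projective, of dimensions $2n$ and $N-1$. The image of $\tau$ is $Y$. Let $Y^\circ$ be a smooth dense open subset of $Y$ over which $\tau$ is smooth. For $u\in Y^\circ$ the fiber $D_u=\{x\in B\mid u\in\P(E_x)\}$ has pure dimension $\delta-1$.

Consider the irreducible variety
\[
\cG=\{(x,u,z)\mid u\in Y^\circ,\ x\in D_u,\ T_uY\subset H_z\},\qquad\dim\cG=2n+c-1.
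\]
If $(x,u,z)\in\cG$, then $\P(E_x)$ is a linear subspace of $Y$ through $u$. So it lies in $T_uY$, and $(x,z)\in\cN$. Let $I\subset\cN$ be the closure of the image of $\cG$. It maps onto $Z$. We put
\[
\gamma=\dim I-\dim Z,\qquad\mu=N-1-\dim Z.
\]

\medskip
\noindent{\it Step 1: $\dim Z+2\gamma=2n+c-1$. Equivalently, $2\gamma-\mu=\delta-1$.}

This is a form of the known relation between contact loci and secant defects (cf.\ \cite{ChC}). Let $x\in X$ be general, and let $\II:S^2T\to V/E_x$ be the second fundamental form at $x$, where $T$ is the quotient of $E_x$ by the line $x$. By Taylor's formula, the image of the quadratic map $v\mapsto\II(v,v)$ lies in the affine cone over the tangential projection $X_1$. That cone has dimension $m-n$.

Let $u$ be a general point of $T_xX$, with direction $v\in T$. Differentiating $\tau$ shows that the affine tangent space to $Y$ at $u$ is the preimage in $V$ of $\II(v,T)$. Hence $\dim\II(v,T)=m-n$. But $\II(v,T)$ is the image of the differential of the quadratic map at $v$. So this map dominates the cone over $X_1$, and $T_uY$ is the preimage under $p_x$ of a general tangent space to $X_1$. We conclude that the fiber of $I$ over $x$ is the dual variety $X_1^*\subset\P(E_x^\perp)$.

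Now let $\Omega\subset B\times B\times\Pd^N$ be the closure of the set of triples $(x,y,z)$ with $(x,y)$ general and $\langle T_xX,T_yX\rangle\subset H_z$. It is irreducible of dimension $2n+c-1$, by Terracini's Lemma. For such a triple, $z$ is tangent to $X_1$ at the general point $p_x(y)$. Therefore the projection $(x,y,z)\mapsto(x,z)$ maps $\Omega$ onto $I$, and by symmetry $\Omega\subset I\times_ZI$.

The fiber of $I\times_ZI$ over a general point of $B\times B$ is contained in that of $\Omega$. So $\Omega$ is an irreducible component of $I\times_ZI$. It dominates $Z$, and the general fiber of $I\to Z$ has pure dimension $\gamma$. Hence $\dim\Omega=\dim Z+2\gamma$, as required.

\medskip
\noindent{\it Step 2: The differential of the conormal map.}

For $(x,z)\in\cN$, identify the cotangent space of $\Pd^N$ at $z$ with $z^\perp\subset V$. Let $K_{x,z}\subset z^\perp$ be the annihilator of the image of $d\pi$ at $(x,z)$. Moving $z$ in $\P(E_x^\perp)$ shows that $K_{x,z}\subset E_x$.

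If $v(t)\in E_{x(t)}$ and $z(t)\in E_{x(t)}^\perp$ along an arc $x(t)$ in $B$, then $\langle v,z'\rangle=-\langle v',z\rangle$. So a non-zero vector $v\in E_x$ lies in $K_{x,z}$ if and only if $z$ annihilates the image of $d\tau$ at $(x,[v])$. For $[v]\in Y^\circ$ this gives
\begin{equation}\label{eq:K}
v\in K_{x,z}\iff(x,[v],z)\in\cG.
\end{equation}
Thus the fiber of $\cG\to I$ over $(x,z)$ is $\P(K_{x,z})\cap Y^\circ$. By Step 1, $\dim\cG-\dim I=\gamma$. Hence there is a dense open subset $I^\circ\subset I$, smooth over $Z$, on which $\dim K_{x,z}=\gamma+1$.

\medskip
\noindent{\it Step 3: The class of $I$ has non-zero restriction to $\pi^{-1}(z)$ for general $z\in Z$.}

Stratify the map $\pi$ so that $I$ and $Z$ are unions of strata, and take $z$ general in the open stratum of $Z$. At every point of $\pi^{-1}(z)$ the image of $d\pi$ contains the tangent space of $Z$. Let $\Delta$ be a small ball of dimension $\mu+1$ transverse to $Z$ at $z$. Then $M=\pi^{-1}(\Delta)$ is a complex manifold of dimension $\mu$. The set
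\[
\Gamma=I\cap M=I\cap\pi^{-1}(z)
\]
is compact, of pure dimension $\gamma$ and of codimension $p=\mu-\gamma$ in $M$. Its open subset $\Gamma^\circ=\Gamma\cap I^\circ$ is smooth and dense, and $I$ meets $M$ transversally along it. In particular $\cl(I)|_M=\cl(\Gamma)$.

Let $\P(F)=(T_zZ)^\perp$. Restriction identifies $F$ with the cotangent space of $\Delta$ at $z$. Fix $v_0\in V$ with $\langle v_0,z\rangle\neq0$. Each $v\in F$ gives a function
\[
g_v(x,z')=\langle v,z'\rangle/\langle v_0,z'\rangle
\]
on $M$, which vanishes on $\Gamma$. At a point $(x,z)\in\Gamma$, the image of $d\pi$ is the direct sum of the tangent space of $Z$ and the image of $d(\pi|_M)$. Hence $K_{x,z}\subset F$, and $dg_v$ vanishes at $(x,z)$ if and only if $v\in K_{x,z}$.

Take $v\in F$ general and put $u=[v]$. By reflexivity, $(u,z)$ is a general point of the conormal variety of $Y$. We check the hypotheses of Lemma \ref{lem:self} for $g_v$.
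\begin{itemize}
\item By (\ref{eq:K}), the set of critical points of $g_v$ on $\Gamma$ is $D=D_u\times\{z\}$. It is non-empty of pure dimension $\delta-1$, which equals $\mu-2p$ by Step 1.
\item The irreducible variety $\cG$ dominates both $I$ and the conormal variety of $Y$, and its fiber over $(u,z)$ is $D_u$. So $D\cap\Gamma^\circ$ is dense in $D$.
\item At a point of $\Gamma^\circ$, the map $w\mapsto dg_w$ from $F$ to the conormal space of $\Gamma$ in $M$ has rank $(\mu+1)-(\gamma+1)=p$, by Step 2. So the sections $dg_w$ generate the conormal bundle over $\Gamma^\circ$, and the general one vanishes transversally there.
\end{itemize}
Let $\eta$ be an ample class on $\cN$. Lemma \ref{lem:self} gives
\[
\int_\Gamma\cl(I)\,\eta^{\delta-1}=\int_M\cl(\Gamma)^2\,\eta^{\delta-1}=(-1)^p\int_D\eta^{\delta-1}\neq0.
\]
This proves Step 3.

\medskip
\noindent{\it Step 4: $\IC(Z)[\delta-1]$ is a direct summand of $R\pi_*\Q_\cN[N-1]$.}

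By the decomposition theorem,
\[
R\pi_*\Q_\cN[N-1]\cong\bigoplus_a\IC(Z_a,{\cal L}_a)[d_a],
\]
with $Z_a$ irreducible and ${\cal L}_a$ a simple local system. Since $z$ is general in $Z$, only the $Z_a$ containing $Z$ meet $\Delta$. Restricting to $\Delta$ we get
\[
R\pi_*\Q_M[\mu]\cong\bigoplus_{Z_a\supset Z}\IC(Z_a\cap\Delta,{\cal L}_a)[d_a].
\]
Consider the natural map from the costalk at $z$ to the stalk at $z$. It is the identity on the summands with $Z_a=Z$. It is zero on the cohomology of the others, because an intersection complex with support of positive dimension has its costalks in positive degrees and its stalks in negative degrees. Therefore the image of
\[
H^{2p}_{\pi^{-1}(z)}(M)\to H^{2p}(\pi^{-1}(z))
\]
is the stalk at $z$ of the local system
\[
{\cal L}=\bigoplus_{Z_a=Z,\ d_a=\mu-2p}{\cal L}_a,
\]
which is a summand of $R^{2p}\pi_*\Q$ over a dense open subset of $Z$.

The class $\cl(I)|_M=\cl(\Gamma)$ is supported on $\pi^{-1}(z)$, so its restriction to $\pi^{-1}(z)$ lies in ${\cal L}_z$. This restriction is non-zero by Step 3. It is invariant under monodromy, since it comes from a class on $\cN$. Hence one of the simple summands of $\cal L$ is trivial. As $\mu-2p=\delta-1$, Step 4 follows.

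\medskip
\noindent{\it Step 5: End of the proof.}

Let $\cH=\{(x,u,z)\in\cT\times\Pd^N\mid u\in H_z\}$, a projective bundle over $\cT$. By proper base change, ${\cal R}(R\tau_*\Q_\cT)$ is the direct image on $\Pd^N$ of $\Q_\cH[N-1]$. Apply Lemma \ref{lem:cayley} to $\cH\to B\times\Pd^N$, where $e=n+1$ and $B_0=\cN$, and push forward to $\Pd^N$. We get
\[
{\cal R}(R\tau_*\Q_\cT[2n])\cong R\pi_*\Q_\cN[N-1]\ \oplus\ (\text{a constant complex}).
\]
Decompose $R\tau_*\Q_\cT[2n]$ into shifted simple perverse sheaves. They are all supported in $Y$, so none is constant. By Step 4 and Theorem \ref{thm:bry}(a), one of the summands has the form $A[\delta-1]$ with $A^\natural\cong\IC(Z)$.

The conormal variety of $Z$ has multiplicity one in the characteristic cycle of $\IC(Z)$. By Theorem \ref{thm:bry}(b), the conormal variety of $Y$ has multiplicity one in that of $A$. Since $A$ is supported in $Y$, this multiplicity is the rank of $A$ at a general point of $Y$. Hence $A=\IC(Y,\chi)$, where $\chi$ is a local system of rank one.

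Over $Y^\circ$ we have $A[\delta-1]=\chi[m+\delta-1]=\chi[2n]$. So $\chi$ is a summand of $R^0\tau_*\Q$, the permutation local system on the components of $D_u$. It has finite monodromy in $\Q^*$, so it is a sign system. It is trivial if $D_u$ is irreducible.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to check that Theorem \ref{thm:radon} applies to the odd secant varieties of a defective manifold.

\begin{lemma}\label{lem:odd}
If $TX=SX$, then $T(S^jX)=S(S^jX)=S^{2j+1}X$ for every $j\geq0$.
\end{lemma}

\begin{proof}
By Terracini's Lemma, $T(S^jX)$ is the closure of the union of the spaces $\langle T_{x_0}X,\dots,T_{x_j}X\rangle$ for general $x_0,\dots,x_j$. This is the join of $j+1$ copies of $TX=SX$, that is, $S^{2j+1}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $k=2j+1$. By Fulton--Hansen's Theorem and Lemma \ref{lem:odd}, the variety $S^jX$ satisfies the hypotheses of Theorem \ref{thm:radon}, and its secant variety is $Y$. So $(Y,\chi)$ and $Z$ form a dual pair for some sign system $\chi$. By Step 1 of the previous section, applied to $S^jX$,
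\[
\dim Y+\dim Z-N+1=2(\dim S^jX-\gamma),
\]
which is even. Statements (a) and (b) now follow from Proposition \ref{prop:pairs}. For $k=1$ we may take $B=X$, and the last assertion is that of Theorem \ref{thm:radon}.
\end{proof}

For the first secant variety, combining the duality with Barth's theorem gives the following restrictions.

\begin{corollary}\label{cor:final}
In the situation of Theorem \ref{thm:main}, let $k=1$ and $c=N-\dim SX$. Put $\epsilon=1$ if $\chi$ is trivial, and $\epsilon=0$ otherwise.
\begin{itemize}
\item[{\rm (a)}] General linear sections of $Z=(SX)^*$ of codimension at most $c$ have no vanishing intersection cohomology. If $\Lambda\subset\Pd^N$ is a general linear subspace of codimension $c+1$, then
\[
\deg SX=\epsilon+\dim\IH_\van(Z\cap\Lambda).
\]
\item[{\rm (b)}] $\IH^j(SX)\cong H^j(\P^N)$ for $j<\delta$.
\item[{\rm (c)}] $\dim P^{2b}(Z)=\epsilon$, and $P^j(Z)=0$ for every other $j>2b-\delta$.
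\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{thm:main}(a) to $L=\Lambda^\perp$. If $\Lambda$ has codimension at most $c$, then $SX\cap L$ is empty. If it has codimension $c+1$, then $SX\cap L$ consists of $\deg SX$ points, while $\dim\IH^0(SX,\chi)=\epsilon$.

Since $X$ embeds in $\P^{2n+1-\delta}$, Barth's theorem \cite{Ba} gives $H^j(X)\cong H^j(\P^N)$ for $j<\delta$. In this range, therefore, $b_j(\cT)$ is $j/2+1$ for $j$ even and $0$ for $j$ odd.

The constant summand of $R^0\tau_*\Q$ over $Y^\circ$ gives a summand $\IC(SX)[\delta-1]$ of $R\tau_*\Q_\cT[2n]$. By relative hard Lefschetz, $\IC(SX)[\delta-1-2i]$ is a summand for $0\leq i<\delta$. If $\chi$ is not trivial, $\IC(SX,\chi)[\delta-1]$ is a further summand. Hence, for $j<\delta$,
\[
b_j(\cT)\geq\sum_{i\geq0}\dim\IH^{j-2i}(SX)+(1-\epsilon)\dim\IH^j(SX,\chi).
\]
The powers of $h$ in $\IH^*(SX)$ already make the right side as large as the left. This proves (b), and shows that $P^j(SX,\chi)=0$ for $0<j<\delta$. Now (c) follows from Theorem \ref{thm:main}(b).
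\end{proof}

\begin{example}\label{ex:all}
We take $k=1$. The sections paired by Theorem \ref{thm:main}(a) have dimensions $s$ and $s'$ with $s+s'=2b-2$.
\begin{itemize}
\item[(i)] For $X=G(1,5)$ and $X=G(1,6)$, the variety $Z$ is the dual grassmannian and $b=4$. The fiber $D_u$ is a quadric threefold, so $\chi$ is trivial. In the first case, $(s,s')=(4,2)$ gives the rational form of Theorem \ref{thm:BD}. In the second, $(3,3)$ gives the Pfaffian--Grassmannian pair of Calabi--Yau threefolds (see \cite{Ku2}).
\item[(ii)] For $X=E^{16}$ we have $Z\cong E^{16}$, $b=8$, and $\chi$ is trivial. The case $(7,7)$ is the pair of sevenfolds studied by Iliev and Manivel \cite{IM}.
\item[(iii)] For $X=v_2(\P^2)$, the variety $SX$ is a cubic, $Z$ is a Veronese surface and $b=1$. Here $Z\cap\Lambda$ consists of four points, so Corollary \ref{cor:final}(a) reads $3=\epsilon+3$. Thus $\chi$ is not trivial.
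\item[(iv)] The adjoint variety of a simple Lie algebra of rank at least two has $\delta=1$ and $SX\neq\P^N$ \cite{KOY}. So each of these Lie algebras, including the five exceptional ones, yields a dual pair.
\end{itemize}
\end{example}

\end{document}
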